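\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\N}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\overline{\nabla}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dom}{Dom}

\title{Global well-posedness of the 3D axisymmetric incompressible
Euler--Maxwell equations in a conducting vessel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the three-dimensional incompressible Euler--Maxwell system has a
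unique global $H^3$ solution for axisymmetric data of any size. The fluid fills
a convex domain of revolution with a perfectly conducting wall, and the speed of
light is large with respect to the data. Both the solenoidal and the general
Ohm's law are covered. The electromagnetic field decays exponentially, and the
solutions converge to those of the inviscid resistive MHD system as the speed of
light tends to infinity. Only one derivative of the velocity is bounded uniformly
in time. We compensate for this by showing that a damped wave equation gains an
additional derivative when its source is carried by a subluminal flow.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the incompressible Euler--Maxwell system, which
governs an inviscid conducting fluid when the displacement current is retained:
\begin{equation}\label{EM}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=j\times B,\qquad \dv u=0,
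   &t\in\R_+,\ x\in\D\subset\R^3,\\
c^{-1}\partial_tE-\curl B=-j,\\
c^{-1}\partial_tB+\curl E=0,\qquad \dv B=0,\\
j=cE+\Q(u\times B).
\end{cases}
\end{equation}
Here $u$ is the velocity, $p$ the pressure, $E$ and $B$ the electric and magnetic
fields, $j$ the current and $c$ the speed of light. Units are chosen so that the
conductivity equals one. The wall is impermeable and perfectly conducting:
\begin{equation}\label{BC}
u\cdot n=0,\qquad E\times n=0,\qquad B\cdot n=0\qquad\text{on }\partial\D,
\end{equation}
where $n$ is the outer normal. Two forms of Ohm's law are in use. In the
\emph{general law}, $\Q$ is the identity. In the \emph{solenoidal law},
$\Q=\mathrm{Id}-\nabla\Delta^{-1}\dv$, where $\Delta$ is the Dirichlet Laplacian,
and one adds the constraint $\dv E=0$. A kinetic derivation of models of this type
can be found in \cite{ASR}. Letting $c\to\infty$ formally leads to the inviscid
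resistive magnetohydrodynamic (MHD) system
\begin{equation}\label{MHD}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=\curl B\times B,\qquad \dv u=0,\\
\partial_tB-\Delta B=\curl(u\times B),\qquad \dv B=0,\\
u\cdot n=B\cdot n=0,\quad \curl B\times n=0\qquad\text{on }\partial\D.
\end{cases}
\end{equation}

Most of the literature treats \eqref{EM} with a viscous term. Masmoudi \cite{M}
proved global well-posedness in the plane, and bounds uniform in $c$ were obtained
in \cite{AG}. For small data in three dimensions we refer to \cite{GIM}. Much less
is known without viscosity. Ars\'enio and Houamed \cite{AH,AH2} constructed global
Yudovich solutions in $\R^2$ for the solenoidal law, when $B$ is normal to the
plane and $c$ is large. Houamed \cite{Ho} lowered the regularity needed for the
local theory of subluminal planar flows, and found norm inflation for the general
law at that regularity. In $\R^3$, Kim, Kim and Lee \cite{KKL} proved local
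existence and analyzed the limit $c\to\infty$ on intervals where uniformly bounded
solutions exist. As far as we know, no global existence theorem is available for
\eqref{EM} in three dimensions.

Since \eqref{EM} contains the Euler equations, it is natural to look for large
global solutions in the axisymmetric class
\begin{equation}\label{form}
u=u^r(t,r,z)e_r+u^z(t,r,z)e_z,\quad E=E^r(t,r,z)e_r+E^z(t,r,z)e_z,\quad
B=B^\theta(t,r,z)e_\theta .
\end{equation}
Let us recall what is known in this class in $\R^3$. Global existence for the Euler
equations goes back to Ukhovskii and Yudovich \cite{UY}. Lei \cite{L} treated the
viscous MHD equations, and Hassainia \cite{H} showed that resistivity alone is
enough. The closest result to ours is due to Ars\'enio, Hassainia and Houamed
\cite{AHH}. They proved global well-posedness for the \emph{viscous}
Navier--Stokes--Maxwell system with the solenoidal law and $c$ large. Their
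threshold for $c$ depends on the viscosity, which provides the bound
$\nabla u\in L^2(\R_+;H^1)$ used throughout their proof.

We prove the inviscid result for a confined fluid. From now on, \emph{$\D$ is a
smooth, bounded, convex domain invariant under rotations about the $z$-axis}, for
instance a ball. We write $\omega=\curl u$. The data are required to satisfy
\begin{equation}\label{comp}
\dv u_0=0,\qquad u_0\cdot n=0,\quad
E_0\times n=\curl B_0\times n=\curl\curl E_0\times n=0\quad\text{on }\partial\D,
\end{equation}
together with $\dv E_0=0$ for the solenoidal law. These conditions are necessary
for the existence of an $H^3$ solution.

\begin{theorem}\label{thm1}
Fix either form of Ohm's law. There is $\kappa>0$, depending only on $\D$, and for
every $R>0$ there are constants $c_0$ and $C_0$, with the following property. Let
$c\ge c_0$, and let $(u_0,E_0,B_0)$ be of the form \eqref{form} and satisfy
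\eqref{comp} and
$$\|(u_0,E_0,B_0)\|_{H^3}\le R.$$
Then \eqref{EM}--\eqref{BC} has a unique global solution
$(u,E,B)\in C(\R_+;H^3(\D))$. It has the form \eqref{form}, and for all $t\ge0$,
\begin{equation}\label{bounds}
\Big\|\frac{\omega(t)}{r}\Big\|_{L^6}+\|u(t)\|_{W^{1,6}}\le C_0,\qquad
\|B(t)\|_{H^3}+\|E(t)\|_{W^{1,6}}\le C_0e^{-\kappa t}.
\end{equation}
On each interval $[0,T]$, the $H^3$ norm of $(u,E,B)$ is bounded independently of
$c$.
\end{theorem}

The second result justifies the MHD approximation for arbitrarily long times.

\begin{theorem}\label{thm2}
Fix data as in Theorem \ref{thm1}, and let $(u^c,E^c,B^c)$ be the solution for
$c\ge c_0$. Then \eqref{MHD} has a unique solution
$(u,B)\in L^\infty_{\rm loc}(\R_+;H^3)$ with data $(u_0,B_0)$, and for every $T>0$,
$$\sup_{t\le T}\|(u^c-u,B^c-B)(t)\|_{L^2}\le \frac{C_T}{c}.$$
\end{theorem}

\begin{remark}~
\begin{enumerate}[label=\rm(\roman*)]
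\item The data are neither small nor well prepared. The initial current may be of
size $c$, whereas it is assumed to be bounded uniformly in $c$ in \cite{AHH}.
\item We do not solve the problem for arbitrary $c$, or in $\R^3$. Because $r$ is
bounded in $\D$, a bound on $\omega/r$ gives a bound on $u$, and this keeps the flow
slower than light for all time. No such bound can be expected in $\R^3$, even when
$E=B=0$. Indeed, the colliding rings of \cite{Rings} have vorticity growing like
$t^{4/3}$. Since $\omega/r$ is transported, this requires particles to move away
from the axis at unbounded speed.
\end{enumerate}
\end{remark}

Let us describe the proof, taking the solenoidal law for simplicity. Set
$\Omega=\omega^\theta/r$ and $\Gamma=B^\theta/r$, and let $F=c^{-1}\partial_tE$ be
the displacement current. Then
\begin{equation}\label{intro}
\partial_t\Omega+u\cdot\nabla\Omega=-\partial_z\Gamma^2+F\cdot\nabla\Gamma,\qquad
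\partial_t\Gamma+u\cdot\nabla\Gamma-\Big(\Delta+\frac2r\partial_r\Big)\Gamma
=\frac{(\curl F)^\theta}{r}.
\end{equation}
For $F=0$ this is the system studied in \cite{H}, and we rely on the main idea of
that paper. The Lebesgue norms of $\Gamma$ are controlled whatever the drift, and
the smoothing of $\Gamma$ makes $\partial_z\Gamma^2$ integrable in time. Thus
$\Omega$ is bounded without any viscosity. As in \cite{AHH}, we want to treat $F$ as
an error term by a continuity argument on $\R_+$.

The difficulty is that this argument must use norms of $u$ which stay bounded for
all time, and \eqref{intro} only provides $u\in W^{1,6}$. The magnetic field solves
$$c^{-2}\partial_t^2B+\partial_tB-\Delta B=f:=\curl(u\times B).$$
This equation has no parabolic smoothing at frequencies above $c$. The source has
one derivative, so the energy method gives $B\in H^2$. But near the axis
$\nabla\Gamma$ behaves like $\nabla^2B$, and we need a third derivative to estimate
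$F\cdot\nabla\Gamma$ in $L^6$.

We recover this derivative from the fact that the rough part of $f$ moves with the
fluid, and so cannot resonate with waves travelling at speed $c$. In analytic terms,
$(\partial_t+u\cdot\nabla)f$ has one derivative although $\partial_tf$ has none. On
transported quantities the wave operator acts like
$c^{-2}(u\cdot\nabla)^2-\Delta$, which is elliptic when $|u|<c$. Inverting it
produces a corrector that removes the rough source, and the remainder obeys an energy
estimate at the $H^3$ level. This is a normal form in the spirit of \cite{S}. The
good behavior of material derivatives in ideal fluids is classical \cite{C}, and
subluminality is used in a different way in \cite{Ho}, through trace estimates along
trajectories. We need no Strichartz estimate, which is why the argument works up to a
boundary.

The general law adds the term $-\Gamma\dv j$ to the first equation of
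\eqref{intro}. We do not show that it is small. Instead we observe that its main part
is a memory term with a good sign in $L^2$.

Section 2 collects the analytic tools, and Section 3 the consequences of the
symmetry. Section 4 contains the estimates that are uniform in time. Theorems
\ref{thm1} and \ref{thm2} are proved in Sections 5 and 6. The corrector is
constructed in the appendix.

\section{Tools and function spaces}

All function spaces are on $\D$. We write $\|\cdot\|_p$ for the $L^p$ norm,
$\|\cdot\|=\|\cdot\|_2$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. The
letter $C$ and the symbol $\lesssim$ refer to constants depending only on $\D$. We set
$$\eps=c^{-2},\qquad D_t=\partial_t+u\cdot\nabla,$$
and a subscript $t$ on a function denotes $\partial_t$.

\subsection*{Elliptic estimates}
The domain is simply connected and has a connected boundary. Hence, if $X\cdot n=0$
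or $X\times n=0$ on $\partial\D$, then for $k\ge0$ and $1<p<\infty$,
\begin{equation}\label{divcurl}
\|X\|_{W^{k+1,p}}\lesssim\|\curl X\|_{W^{k,p}}+\|\dv X\|_{W^{k,p}},
\end{equation}
and $X\in W^{k+1,p}$ whenever the right-hand side is finite; see \cite{BB,AS}. The
operator $\Q$ and the Leray projector $\mathbb P$ onto solenoidal tangent fields are
bounded on $W^{k,p}$.

Let $u$ be solenoidal and tangent. Then $(\mathrm{Id}-\mathbb P)(u\cdot\nabla u)$ is
a gradient with divergence $\partial_iu^k\partial_ku^i$ and normal trace
$-(u\cdot\nabla n)\cdot u$. The $W^{2,3}$ estimate for the Neumann problem gives
\begin{equation}\label{press}
\|(\mathrm{Id}-\mathbb P)(u\cdot\nabla u)\|_{W^{1,3}}\lesssim\|u\|_{W^{1,6}}^2 .
\end{equation}
For such fields we also have Ferrari's inequality \cite{F},
\begin{equation}\label{log}
\|u\|_{W^{1,\infty}}\lesssim(1+\|\curl u\|_\infty)\log(e+\|u\|_{H^3}).
\end{equation}

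\subsection*{The Robin Laplacian}
The function $\gamma=(n\cdot e_r)/r$ is the curvature of $\partial\D$ in the
azimuthal direction. It is smooth, nonnegative by convexity, and positive where $r$
is maximal. Therefore
$$\fa(\phi,\psi)=\int_\D\nabla\phi\cdot\nabla\psi\,dx
+\int_{\partial\D}\gamma\,\phi\psi\,dS$$
is an equivalent scalar product on $H^1$. We fix $\kappa>0$ such that
$\fa(\phi,\phi)\ge2\kappa\|\phi\|^2$.

Let $L:H^1\to(H^1)'$ be the operator associated with $\fa$. In $L^2$ it is $-\Delta$
on $\Dom L=\{\phi\in H^2:\partial_n\phi+\gamma\phi=0\text{ on }\partial\D\}$, and on
this domain
\begin{equation}\label{equiv}
\|\phi\|_{H^2}\approx\|L\phi\|,\qquad\|\phi\|_{H^3}\approx\|L\phi\|_{H^1}.
\end{equation}
Moreover, $L$ is an isomorphism from $W^{1,3}$ onto $(W^{1,3/2})'$; see \cite{ACGG}.
We apply $L$ and $\fa$ to vector fields through their Cartesian components.

\subsection*{Product and interpolation estimates}
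The Gagliardo--Nirenberg and Agmon inequalities read
\begin{equation}\label{GN}
\|g\|_3\lesssim\|g\|^{\frac12}\|g\|_{H^1}^{\frac12},\qquad
\|g\|_\infty\lesssim\|g\|_6^{\frac12}\|g\|_{W^{1,6}}^{\frac12}
\lesssim\|g\|_{H^1}^{\frac12}\|g\|_{H^2}^{\frac12}.
\end{equation}
The space $W^{1,6}$ is an algebra, and H\"older's inequality gives
\begin{equation}\label{prod}
\begin{gathered}
\|gh\|_{H^1}\lesssim\|g\|_{W^{1,6}}\|h\|_{H^1},\qquad
\|gh\|_{W^{1,3}}\lesssim\|g\|_{W^{1,3}}\|h\|_{W^{1,6}},\\
\|gh\|_{H^1}\lesssim\|g\|_{H^1}\|h\|_{H^1}^{\frac12}\|h\|_{H^2}^{\frac12}.
\end{gathered}
\end{equation}

\subsection*{Weighted norms and relaxation}
On an interval $[0,T]$ we set
$\|g\|_{L^p_\kappa X}=\big\|e^{\kappa t}\|g(t)\|_X\big\|_{L^p(0,T)}$. We always
assume $c\ge1$ and $\kappa\eps\le\frac12$. Define
$$K(t)=\eps^{-1}e^{-t/\eps},\qquad (K*g)(t)=\int_0^tK(t-s)g(s)\,ds,\qquad
\Theta g=g-K*g .$$
Integration by parts and Young's inequality give
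\begin{gather}
\Theta g=e^{-t/\eps}g(0)+\eps K*g_t,\label{Theta}\\
\|K*g\|_{L^p_\kappa X}\le2\|g\|_{L^p_\kappa X},\qquad
\|e^{-t/\eps}\|_{L^1_\kappa}\le2\eps,\qquad
\|e^{-t/\eps}\|_{L^2_\kappa}\le\sqrt\eps.\label{K}
\end{gather}
Since $\|K\|_{L^1(\R_+)}=1$, we also have, for every $t$,
\begin{equation}\label{positive}
\int_0^t\langle g,\Theta g\rangle\,ds\ge0 .
\end{equation}

\subsection*{A corrector for transported sources}
The following statement, proved in the appendix, uses no symmetry. Its point is that
the constants involve only one derivative of $u$, measured in $L^6$.

\begin{proposition}\label{corr}
There is $\delta_0\in(0,1)$, depending only on $\D$, with the following property. Let
$u\in C([0,T];H^3)\cap C^1([0,T];H^2)$ be solenoidal and tangent, with
$\eps\|u(t)\|_\infty^2\le\delta_0$. Let $f\in C([0,T];H^2)\cap C^1([0,T];H^1)$. Then
the problem
\begin{equation}\label{chi}
\fa(\chi,\phi)-\eps\langle u\cdot\nabla\chi,u\cdot\nabla\phi\rangle=\fa(f,\phi)
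\qquad\text{for all }\phi\in H^1
\end{equation}
has a unique solution $\chi\in C([0,T];H^2)\cap C^1([0,T];H^1)$. At each time,
\begin{gather}
\|\chi\|_{H^1}\lesssim\|f\|_{H^1},\qquad
\|\chi\|_{W^{1,3}}\lesssim\|f\|_{W^{1,3}},\label{chi1}\\
\|D_t\chi\|_{H^1}\lesssim\|D_tf\|_{H^1}
+\big(\|u\|_{W^{1,6}}+\eps\|u\|_\infty\|D_tu\|_6\big)\|f\|_{W^{1,3}}.\label{chi2}
\end{gather}
\end{proposition}

\section{Axisymmetric flows}

Let $Z=re_\theta=e_z\times x$. We call a field \emph{poloidal} if it has the form
$V=V^r(r,z)e_r+V^z(r,z)e_z$, and \emph{azimuthal} if it has the form $X=\Phi(r,z)Z$.
Azimuthal fields are solenoidal and tangent to $\partial\D$. From
$V\cdot\nabla Z=Z\cdot\nabla V=e_z\times V$ we obtain
\begin{gather}
\curl X=\nabla\Phi\times Z+2\Phi e_z,\qquad
\Delta X=\Big(\Delta\Phi+\frac2r\partial_r\Phi\Big)Z,\label{id1}\\
\curl(V\times X)=-\dv(\Phi V)Z=\Phi\,e_z\times V-V\cdot\nabla X-X\dv V.\label{id2}
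\end{gather}
On the boundary $e_z\times n=\gamma Z$, so that
\begin{equation}\label{id3}
\curl X\times n=(\partial_n\Phi+2\gamma\Phi)Z=\partial_nX+\gamma X .
\end{equation}
We write $\bn X=(\Phi,\nabla X)$ and
$V\star\bn X=\Phi\,e_z\times V-V\cdot\nabla X$. In Cartesian coordinates, $\star$ is
a bilinear map with constant coefficients.

\begin{proposition}\label{geo}
Let $X=\Phi Z$ be azimuthal.
\begin{enumerate}[label=\rm(\roman*)]
\item For $k=0,1,2$ we have $\|\bn X\|_{H^k}\lesssim\|X\|_{H^{k+1}}$.
\item If $X\in H^3\cap\Dom L$ and $k\in\{1,2\}$, then
$$-\int_\D\Phi^{2k-1}\Big(\Delta+\frac2r\partial_r\Big)\Phi\,dx
\ge\frac34\,\fa(\Phi^k,\Phi^k).$$
\item If $u\in H^3$ is poloidal, solenoidal and tangent, and $\curl u=\Omega Z$, then
$\|u^r/r\|_\infty\lesssim\|\Omega\|_6$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $e_\theta\cdot\nabla X=-\Phi e_r$, and $e_r,e_\theta$ do not depend on
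$(r,z)$. Hence $|\partial_r^a\partial_z^b\Phi|\lesssim|\nabla^{a+b+1}X|$ off the
axis. The only other entry of $\nabla^2\Phi$ is $r^{-1}\partial_r\Phi$. Writing
$\Delta X=\Psi Z$, we have
$3r^{-1}\partial_r\Phi=\Psi-\partial_r^2\Phi-\partial_z^2\Phi$ and
$|\Psi|\lesssim|\nabla\Delta X|$. Thus $|\nabla^k\Phi|\lesssim|\nabla^{k+1}X|$ off the
axis for $k\le2$. A line is removable for Sobolev functions, so (i) follows.

(ii) Note that
$2r^{-1}\Phi^{2k-1}\partial_r\Phi=k^{-1}\dv(\Phi^{2k}e_r/r)$, and that
$\partial_n\Phi=-2\gamma\Phi$ by \eqref{id3}. Integrating by parts over
$\{r>\delta\}$, we find that the contribution of this set to the left-hand side is
$$\frac{2k-1}{k^2}\int_{r>\delta}|\nabla\Phi^k|^2
+\Big(2-\frac1k\Big)\int_{\partial\D\cap\{r>\delta\}}\gamma\Phi^{2k}
+\int_{r=\delta}\Big(\frac{\Phi^{2k}}{k\delta}+\Phi^{2k-1}\partial_r\Phi\Big)dS.$$
By (i), $\Phi$ is bounded and $\nabla\Phi\in L^2$. Therefore
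$\int_{r=\delta}|\Phi^{2k-1}\partial_r\Phi|\,dS$ tends to zero along a sequence
$\delta\to0$, which gives (ii).

(iii) Let $\psi Z\in H^1_0$ solve $-\Delta(\psi Z)=\Omega Z$. The field
$\curl(\psi Z)$ is solenoidal, tangent and has the same curl as $u$, so it equals $u$.
By \eqref{id1}, $u^r/r=-\partial_z\psi$. Now regard $r$ as the radial variable in
$\R^4$. Then $\D$ becomes a smooth bounded domain $\D_5\subset\R^5$, and
$\Delta+\frac2r\partial_r$ becomes its Laplacian. Thus $\psi\in H^1_0(\D_5)$ solves
$-\Delta_{\R^5}\psi=\Omega$, the axis having zero capacity. Since $6>5$ and $r$ is
bounded,
\[\|\nabla\psi\|_\infty\lesssim\|\psi\|_{W^{2,6}(\D_5)}
\lesssim\|\Omega\|_{L^6(\D_5)}\lesssim\|\Omega\|_6.\qedhere\]
\end{proof}

Now let $(u,E,B)\in C([0,T];H^3)$ be a solution of \eqref{EM}--\eqref{BC} of the form
\eqref{form}. By the equations it belongs to $C^1([0,T];H^2)$. We set
$$\omega=\Omega Z,\quad B=\Gamma Z,\quad f=\curl(u\times B)=u\star\bn B,\quad
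F=c^{-1}E_t=\curl B-j .$$
Since $u$ and $B$ are tangent, Ohm's law gives $j\times n=0$, and Amp\`ere's law gives
$\curl B\times n=0$. By \eqref{id3}, both $B$ and $B_t$ belong to $\Dom L$. Taking the
curl of Ohm's law and using Faraday's law, we get
\begin{equation}\label{Beq}
\curl j=f-B_t,\qquad B_t+LB=f+\curl F,\qquad\curl F=-\eps B_{tt}.
\end{equation}
By \eqref{id1} and \eqref{id2}, the second identity can be written as
\begin{equation}\label{Geq}
D_t\Gamma-\Big(\Delta+\frac2r\partial_r\Big)\Gamma=\frac{(\curl F)^\theta}{r}.
\end{equation}
The function $w=LB$ belongs to $C([0,T];H^1)\cap C^1([0,T];L^2)$ and satisfies
\begin{equation}\label{weq}
\eps w_{tt}+w_t+Lw=Lf\qquad\text{in }(H^1)'.
\end{equation}

Next we solve for the electric field. With $G=\curl B-\Q(u\times B)$, Amp\`ere's and
Ohm's laws read $\eps\partial_t(cE)+cE=G$ and $F=G-cE$. Hence
\begin{equation}\label{Feq}
cE=ce^{-t/\eps}E_0+K*G,\qquad F=\Theta G-ce^{-t/\eps}E_0 .
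\end{equation}
Let $\iota=1$ for the general law and $\iota=0$ for the solenoidal law. Since
$\dv j=-\dv F$,
\begin{equation}\label{divj}
\dv j=ce^{-t/\eps}\dv E_0+\iota\,\Theta\dv(u\times B),\qquad
\dv(u\times B)=B\cdot\omega-u\cdot\curl B .
\end{equation}

Finally, $\omega_t=\curl(u\times\omega)+\curl(j\times B)$, so \eqref{id2} gives
$D_t\Omega=-\dv(\Gamma j)$. We have $\curl B\cdot\nabla\Gamma=\partial_z\Gamma^2$ and
$B\cdot\omega=rB^\theta\Omega$, and $r$ commutes with $\Theta$. Therefore
\begin{equation}\label{Oeq}
D_t\Omega+\iota B^\theta\,\Theta(B^\theta\Omega)=-\partial_z\Gamma^2+S,\qquad
S=F\cdot\nabla\Gamma-\Gamma\big(\dv j-\iota\,\Theta(B\cdot\omega)\big).
\end{equation}

\section{A priori estimates}

In this section $(u,E,B)$ is a solution on $[0,T]$ as in Section 3, with data of $H^3$
norm at most $R$. Set
$$\N(T)=\|B\|_{L^\infty_\kappa H^3}+\|B\|_{L^2_\kappa H^3}
+\sqrt\eps\,\|B_t\|_{L^\infty_\kappa H^2}+\|B_t\|_{L^2_\kappa H^2}.$$
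We assume that, for some $M,N\ge1$,
\begin{equation}\label{boot}
\sup_{t\le T}\|\Omega(t)\|_6\le M,\qquad\N(T)\le N,
\end{equation}
and we improve both bounds. The order of the constants matters. The constant $C_0$
depends only on $\D$ and $R$; $C_M$ depends also on $M$; and $C_{M,N}$ also on $N$.
None of them depends on $T$ or $c$. The phrase ``$c$ is large'' means that $c$ exceeds
a constant of the last type.

Let us record the first consequences of \eqref{boot}. Since $r$ is bounded,
\eqref{divcurl} gives
$$\|u\|_\infty\lesssim\|u\|_{W^{1,6}}\le C_M .$$
The acceleration splits as $D_tu=\alpha_1+\alpha_2$, with
$\alpha_1=(\mathrm{Id}-\mathbb P)(u\cdot\nabla u)$ and
$\alpha_2=\mathbb P(j\times B)$. By \eqref{press},
\begin{equation}\label{acc}
\begin{gathered}
\|\alpha_1\|_{W^{1,3}}\le C_M,\qquad
\|\alpha_2\|_{W^{1,6}}\lesssim\|j\|_{W^{1,6}}\|B\|_{H^2},\\
\|D_tu\|_6+\|u_t\|_6\le C_M+C\|j\|_{W^{1,6}}\|B\|_{H^2}.
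\end{gathered}
\end{equation}
From $f=u\star\bn B$, \eqref{prod} and Proposition \ref{geo}-(i) we get
\begin{gather}
\|f\|_{H^1}\le C_M\|B\|_{H^2},\qquad\|f\|_{W^{1,3}}\le C_M\|B\|_{H^3},\qquad
\|f\|_{H^1}\lesssim\|u\|_{H^1}\|B\|_{H^2}^{\frac12}\|B\|_{H^3}^{\frac12},\label{f1}\\
\|f_t\|\le C\|u_t\|_6\|B\|_{H^2}+C_M\|B_t\|_{H^1}.\label{f2}
\end{gather}
The material derivative of $f$ is one order better than $f_t$. Indeed,
$$D_tf=\alpha_1\star\bn B+\alpha_2\star\bn B+u\star\bn B_t
+u\star(u\cdot\nabla)\bn B,$$
and \eqref{prod} and \eqref{acc} yield
\begin{equation}\label{f3}
\|D_tf\|_{H^1}\le C_M\big(\|B\|_{H^3}+\|B_t\|_{H^2}\big)
+C\|j\|_{W^{1,6}}\|B\|_{H^2}^2 .
\end{equation}

We start with the displacement current. We say that $g$ is \emph{negligible in $X$}
if $g=g_0+g_1$ with
$\|g_0\|_{L^1_\kappa X}+\|g_1\|_{L^2_\kappa X}\le C_{M,N}/c$. In that case
\eqref{boot} implies
\begin{equation}\label{negl}
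\int_0^T\|g\|_X\,dt+\int_0^Te^{2\kappa t}\|B\|_{H^3}\|g\|_X\,dt\le\frac{C_{M,N}}{c}.
\end{equation}

\begin{proposition}\label{propF}
Under \eqref{boot} the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item $\|j\|_{L^2_\kappa W^{1,6}}\le C_0+C_M\|B\|_{L^2_\kappa H^3}$.
\item $F$ is negligible in $L^\infty$, and $\curl F$ is negligible in $L^3$.
\item The term $S$ in \eqref{Oeq} satisfies $\|S\|_{L^1(0,T;L^6)}\le C_{M,N}/c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\curl G=w-f$, the estimates \eqref{f1} and \eqref{f2} give
\begin{gather}
\|G\|_{W^{1,6}}+\|\curl G\|_{H^1}\le C_M\|B\|_{H^3},\label{G1}\\
\|G_t\|_6+\|\curl G_t\|+\|\partial_t(u\cdot\curl B)\|_6
\le C_M\|B_t\|_{H^2}+C\|u_t\|_6\|B\|_{H^3}.\label{G2}
\end{gather}
Statement (i) follows from $j=\curl B-F$, \eqref{Feq}, \eqref{K} and \eqref{G1}.
Together with \eqref{acc} and \eqref{boot}, it shows that the right-hand side of
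\eqref{G2} is bounded in $L^2_\kappa$ by $C_{M,N}$.

By \eqref{Feq} and \eqref{Theta}, $F=F_0+F_1$ with
$$F_0=e^{-t/\eps}\big(G(0)-cE_0\big),\qquad
F_1=\eps K*G_t=\Theta G-e^{-t/\eps}G(0).$$
We have $\|G(0)\|_{H^2}\le C_0$, so $\|F_0\|_{L^1_\kappa H^2}\le C_0/c$. The two
expressions for $F_1$ give, respectively,
$$\|F_1\|_{L^2_\kappa L^6}+\|\curl F_1\|_{L^2_\kappa L^2}\le\eps C_{M,N},\qquad
\|F_1\|_{L^2_\kappa W^{1,6}}+\|\curl F_1\|_{L^2_\kappa H^1}\le C_{M,N}.$$
Interpolating with \eqref{GN}, we obtain
$\|F_1\|_{L^2_\kappa L^\infty}+\|\curl F_1\|_{L^2_\kappa L^3}\le\sqrt\eps\,C_{M,N}$.
This proves (ii).

By \eqref{divj} and \eqref{Theta},
$$\dv j-\iota\,\Theta(B\cdot\omega)
=e^{-t/\eps}\big(c\dv E_0-\iota\,u_0\cdot\curl B_0\big)
-\iota\,\eps K*\partial_t(u\cdot\curl B),$$
which is negligible in $L^6$. Since
$\|\Gamma\|_\infty+\|\nabla\Gamma\|_6\lesssim\|B\|_{H^3}$, statement (iii) follows
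from \eqref{negl}.
\end{proof}

The next estimates do not depend on the size of the drift. They play the role of the
bounds on $\Gamma$ and $\Omega$ in \cite{H}.

\begin{proposition}\label{propG}
Under \eqref{boot}, if $c$ is large, then
$$\|\Gamma\|_{L^2_\kappa H^1}+\|\Gamma^2\|_{L^2_\kappa H^1}
+\sup_{t\le T}\big(\|\Omega(t)\|+\|u(t)\|_{H^1}\big)\le C_0 .$$
\end{proposition}

\begin{proof}
Multiply \eqref{Geq} by $2k\Gamma^{2k-1}$, with $k=1,2$. The transport term vanishes,
and $1/r\in L^{3/2}(\D)$. Proposition \ref{geo}-(ii) then gives
$$\frac{d}{dt}\|\Gamma^k\|^2+\frac32\,\fa(\Gamma^k,\Gamma^k)
\lesssim\|\Gamma\|_\infty^{2k-1}\|\curl F\|_3
\lesssim N^2\|B\|_{H^3}\|\curl F\|_3 .$$
We multiply by $e^{2\kappa t}$ and integrate. By the choice of $\kappa$ and
\eqref{negl},
$$\frac12\int_0^Te^{2\kappa t}\fa(\Gamma^k,\Gamma^k)\,dt
\le\|\Gamma_0^k\|^2+\frac{C_{M,N}}{c}\le C_0 .$$
In particular $\|\partial_z\Gamma^2\|_{L^1(0,T;L^2)}\le C_0$.

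Now multiply \eqref{Oeq} by $\Omega$ and integrate over $[0,t]\times\D$. The memory
term equals $\iota\int_0^t\langle B^\theta\Omega,\Theta(B^\theta\Omega)\rangle\,ds$,
which is nonnegative by \eqref{positive}. Hence
$$\sup_{t\le T}\|\Omega(t)\|\le\|\Omega_0\|
+2\|\partial_z\Gamma^2-S\|_{L^1(0,T;L^2)}\le C_0 .$$
The bound on $u$ follows from \eqref{divcurl}.
\end{proof}

A drift bounded in $H^1$ is subcritical for the heat equation. We use this to obtain
the smoothing effect for $B$, and then to improve the first bound in \eqref{boot}.

\begin{proposition}\label{propS}
Under \eqref{boot}, if $c$ is large, then
$$\|B\|_{L^\infty_\kappa H^2}+\|B\|_{L^2_\kappa H^3}+\sup_{t\le T}\|\Omega(t)\|_6
\le C_0 .$$
\end{proposition}

\begin{proof}
Pairing \eqref{weq} with $w$ gives
$$\frac{d}{dt}\Big(\eps\langle w_t,w\rangle+\frac12\|w\|^2\Big)+\fa(w,w)
=\eps\|w_t\|^2+\fa(f,w).$$
We have $\|w\|^2=\fa(B,w)\lesssim\|\Gamma\|_{H^1}\|w\|_{H^1}$. By the last estimate in
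\eqref{f1}, \eqref{equiv} and Proposition \ref{propG},
$$|\fa(f,w)|+\kappa\|w\|^2
\le C_0\|w\|^{\frac12}\|w\|_{H^1}^{\frac32}+\kappa\|w\|^2
\le\frac12\,\fa(w,w)+C_0\|\Gamma\|_{H^1}^2 .$$
We multiply the identity by $e^{2\kappa t}$ and integrate. By \eqref{boot}, each term
carrying a factor $\eps$ is at most $C\sqrt\eps\,N^2$. Therefore
$$\|w\|_{L^\infty_\kappa L^2}^2+\|w\|_{L^2_\kappa H^1}^2
\le C_0+C_0\|\Gamma\|_{L^2_\kappa H^1}^2+\frac{CN^2}{c}\le C_0,$$
and \eqref{equiv} gives the bounds on $B$.

It follows that
$\|\partial_z\Gamma^2\|_{L^1(0,T;L^6)}\lesssim\|B\|^2_{L^2_\kappa H^3}\le C_0$. Set
$\beta(t)=\|B(t)\|_\infty$. The flow of $u$ preserves the measure on $\D$, so
\eqref{Oeq} and Proposition \ref{propF}-(iii) give
$$\|\Omega(t)\|_6\le C_0+\int_0^t\beta(s)\,(\beta+K*\beta)(s)\,
\sup_{\tau\le s}\|\Omega(\tau)\|_6\,ds .$$
Since $\int_0^T\beta(\beta+K*\beta)\,ds\le2\int_0^T\beta^2\,ds\le C_0$, Gronwall's
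inequality completes the proof.
\end{proof}

It remains to improve the second bound in \eqref{boot}. We cannot pair \eqref{weq}
with $w_t$, because we have no uniform bound on $f$ in $H^2$ or on $f_t$ in $H^1$.
This is where the corrector is used.

\begin{proposition}\label{propT}
Under \eqref{boot}, if $c$ is large, then $\N(T)\le C_M$.
\end{proposition}

\begin{proof}
We may assume that $\eps\|u\|_\infty^2\le\delta_0$ and $\eps N\le1$. Let $\chi$ be
given by Proposition \ref{corr}, applied to each component of $f$, and set
$$y=w-\chi,\qquad\pi=w_t+u\cdot\nabla\chi .$$
Since $\chi_t=D_t\chi-u\cdot\nabla\chi$, we have $y_t=\pi-D_t\chi$ and, for
$\phi\in H^1$,
$$\langle\partial_t(u\cdot\nabla\chi),\phi\rangle
=\langle u_t\cdot\nabla\chi+u\cdot\nabla D_t\chi,\phi\rangle
+\langle u\cdot\nabla\chi,u\cdot\nabla\phi\rangle .$$
We add $\eps$ times this identity to \eqref{weq}. By \eqref{chi}, the terms
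$\fa(f,\phi)$ and $\eps\langle u\cdot\nabla\chi,u\cdot\nabla\phi\rangle$ combine into
$\fa(\chi,\phi)$. Thus
$$\eps\pi_t+\pi+Ly=h,\qquad
h:=u\cdot\nabla\chi+\eps\big(u_t\cdot\nabla\chi+u\cdot\nabla D_t\chi\big).$$
Here $y$ and $D_t\chi$ are continuous with values in $H^1$, and $\pi$ and $h$ with
values in $L^2$. Expanding in eigenfunctions of $L$, we see that
$\mathcal E=\eps\|\pi\|^2+\fa(y,y)$ satisfies
\begin{equation}\label{energy}
\frac12\frac{d\mathcal E}{dt}+\|\pi\|^2=\langle h,\pi\rangle-\fa(y,D_t\chi).
\end{equation}

Set $m(t)=\|B(t)\|_{H^3}+\|j(t)\|_{W^{1,6}}$. By Propositions \ref{propF}-(i) and
\ref{propS},
$$\|m\|_{L^2_\kappa}\le C_M,\qquad\|B\|_{L^\infty_\kappa H^2}\le C_0 .$$
From \eqref{chi1} and \eqref{f1} we get
\begin{equation}\label{back}
\|\chi\|_{H^1}+\|u\cdot\nabla\chi\|\le C_M\|B\|_{H^2}.
\end{equation}
Hence $\|y\|_{H^1}\le C_Mm$ and $\|B_t\|_{H^2}\lesssim\|w_t\|\le\|\pi\|+C_Mm$. By
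\eqref{acc}, \eqref{f1} and $\eps\|B\|_{H^3}\le\eps N\le1$,
$$\eps\big(\|D_tu\|_6+\|u_t\|_6\big)\|f\|_{W^{1,3}}
\le\eps C_M(1+m)\|B\|_{H^3}\le C_Mm .$$
Combining these estimates with \eqref{f3}, \eqref{chi1} and \eqref{chi2}, we find
$$\|D_t\chi\|_{H^1}\le C_M(m+\|\pi\|),\qquad\|h\|\le C_Mm+\eps C_M\|\pi\| .$$
We insert this into \eqref{energy} and use
$\mathcal E\le\eps\|\pi\|^2+C_Mm^2$. For $c$ large we obtain
$$\frac{d}{dt}\big(e^{2\kappa t}\mathcal E\big)+e^{2\kappa t}\|\pi\|^2
\le C_Me^{2\kappa t}m^2 .$$
Since $\sqrt\eps\,B_t(0)=-\curl E_0$, we have $\mathcal E(0)\le C_M$. Therefore
$$\|y\|_{L^\infty_\kappa H^1}+\sqrt\eps\,\|\pi\|_{L^\infty_\kappa L^2}
+\|\pi\|_{L^2_\kappa L^2}\le C_M .$$
By \eqref{back}, the same bounds hold with $(w,w_t)$ in place of $(y,\pi)$. The result
follows from \eqref{equiv} and Proposition \ref{propS}.
\end{proof}

We can now remove the assumption \eqref{boot}.

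\begin{proposition}\label{propU}
There are $c_0$ and $C_0$, depending only on $\D$ and $R$, such that for $c\ge c_0$
the solution satisfies \eqref{bounds} on $[0,T]$, together with
\begin{equation}\label{unif}
\N(T)+\|j\|_{L^2_\kappa W^{1,6}}\le C_0,\qquad
\int_0^T\big(\|F\|_\infty+\|\curl F\|_3\big)\,dt\le\frac{C_0}{c}.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{geo}-(i), $\|\Omega_0\|_6+\N(0)\lesssim R$. First choose $M$ larger
than $\|\Omega_0\|_6$ and than twice the constant of Proposition \ref{propS}. Then
choose $N$ larger than $\N(0)$ and than twice the constant of Proposition \ref{propT}.
Finally choose $c_0$ large in terms of $M$ and $N$.

On any interval $[0,T']\subset[0,T]$ where \eqref{boot} holds, it then holds with
$M/2$ and $N/2$. Both quantities in \eqref{boot} are continuous in $T'$, so
\eqref{boot} holds on $[0,T]$. This gives the bounds on $\Omega$, $u$ and $B$, and
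\eqref{unif} follows from Proposition \ref{propF}. The bound on $E$ follows from
\eqref{Feq} and \eqref{G1}.
\end{proof}

\section{Global well-posedness}

This section contains the proof of Theorem \ref{thm1}. We first propagate the full
regularity, then construct the solution, and finally prove uniqueness.

\subsection{Lipschitz bound of the velocity}

\begin{proposition}\label{propL}
Let $c\ge c_0$ and $0<T<\infty$. Let $(u,E,B)\in C([0,T);H^3)$ be a solution of the
form \eqref{form}, with data as in Theorem \ref{thm1}. Then
$$\sup_{t<T}\|(u,E,B)(t)\|_{H^3}\le C_T,$$
where $C_T$ depends only on $\D$, $R$ and $T$.
\end{proposition}

\begin{proof}
Proposition \ref{propU} applies on every compact subinterval. By \eqref{id2},
$$D_t\omega=\frac{u^r}{r}\,\omega+j\star\bn B-B\dv j .$$
We have $\|u^r/r\|_\infty\le C_0$ by Proposition \ref{geo}-(iii), and
$\|j\star\bn B\|_{L^1(0,T;L^\infty)}\le C_0$ by \eqref{unif}. From \eqref{divj},
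$$\|\dv j(t)\|_\infty\le C_0\Big(ce^{-t/\eps}+1+\sup_{s\le t}\|\omega(s)\|_\infty\Big).$$
Since $\int_0^\infty ce^{-t/\eps}dt=1/c$, integration along trajectories and Gronwall's
inequality give $\|\omega(t)\|_\infty\le C_T$.

Set $U(t)=\sup_{s\le t}\|u(s)\|_{H^3}$. We use \eqref{divcurl} for $j$, which satisfies
$j\times n=0$. With \eqref{Beq} and \eqref{divj}, this yields
\begin{equation}\label{jH3}
\|j(t)\|_{H^3}\le C\|B_t(t)\|_{H^2}+C_0\big(ce^{-t/\eps}+U(t)\big).
\end{equation}
The usual $H^2$ estimate for the vorticity equation and \eqref{divcurl} give
$$U(t)\lesssim\|u_0\|_{H^3}+\int_0^t\big(\|u\|_{W^{1,\infty}}\|u\|_{H^3}
+\|j\|_{H^3}\|B\|_{H^3}\big)\,ds .$$
By \eqref{log}, \eqref{unif} and \eqref{jH3},
$$U(t)\le C_T+C_T\int_0^t(1+U)\log(e+U)\,ds,$$
and hence $U\le C_T$. Finally $E=c^{-1}(j-\Q(u\times B))$ is bounded in $H^3$, by
\eqref{jH3} and the bound $c^{-1}\|B_t\|_{H^2}\le\N\le C_0$.
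\end{proof}

\subsection{Existence}
Fix $c$. We show that data of the form \eqref{form} satisfying \eqref{comp} give a
solution in $C([0,T];H^3)$, where $T>0$ depends only on $c$ and on their $H^3$ norm.

Let $\mathcal S$ be the set of triples $(\bar u,\bar E,\bar B)$ on $[0,T]$ of the form
\eqref{form}, with the given initial value and with $\bar u$ solenoidal and tangent,
such that
$$\|(\bar u,\bar E,\bar B)\|_{L^\infty H^3}\le\rho,\qquad
\|(\bar u_t,\bar B_t)\|_{L^\infty H^2}\le\rho' .$$
By weak compactness, $\mathcal S$ is a closed subset of $C([0,T];L^2)$. Given an
element of $\mathcal S$, set $\bar f=\curl(\bar u\times\bar B)$ and
$\bar j=c\bar E+\Q(\bar u\times\bar B)$. We define $(u,E,B)$ in three steps. Below,
$C_*$ depends only on $c$ and the $H^3$ norm of the data, and $C'$ depends also on
$\rho$ and $\rho'$.

First, $B$ is the solution of
$$\eps B_{tt}+B_t+LB=\bar f,\qquad B(0)=B_0,\quad B_t(0)=-c\curl E_0 .$$
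The derivative $B_t$ solves the same equation with source $\bar f_t$, and
$\|\bar f_t\|_{L^\infty H^1}\le C'$. By \eqref{comp} and \eqref{id3}, its data
$(B_t,B_{tt})(0)$ belong to $\Dom L\times H^1$. The energy estimate in this space gives
$(B_t,B_{tt})\in C([0,T];\Dom L\times H^1)$, with norm at most $C_*+TC'$. Since
$LB=\bar f-\eps B_{tt}-B_t$ and $\|\bar f\|_{H^1}\le C_*+TC'$, the same bound holds for
$B$ in $C([0,T];H^3)$.

Second, $E$ is the solution of the ordinary differential equation
$$\eps E_t+E=c^{-1}\big(\curl B-\Q(\bar u\times\bar B)\big),\qquad E(0)=E_0 .$$
Then $E\times n=0$. The fields $c\curl E$ and $-B_t$ solve the same ordinary
differential equation with the same initial value, so they are equal. Also
$\|\dv E\|_{H^2}\le C_*+TC'$. By \eqref{divcurl}, $E\in C([0,T];H^3)$ with norm at most
$C_*+TC'$.

Third, $u$ is the solution of the Euler equations with datum $u_0$ and force
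$\bar j\times\bar B\in L^\infty H^3$. By Temam's theorem \cite{T}, it exists in
$L^\infty(0,T;H^3)$ with norm at most $C_*$, provided that $TC'$ is small. The equation
bounds $\|u_t\|_{H^2}$ by a constant that does not depend on $\rho'$. As $\omega$ solves
a transport equation with a Lipschitz tangent drift and a source in $L^\infty H^2$, we
have $u\in C([0,T];H^3)$.

Each step preserves \eqref{form}, by uniqueness and by invariance under rotations about
the axis and reflections in meridian planes. We choose $\rho$ large, then $\rho'$
large, then $T$ small. The resulting map sends $\mathcal S$ into itself. The pair
$(E,B)$ solves
$$c^{-1}E_t-\curl B+cE=-\Q(\bar u\times\bar B),\qquad c^{-1}B_t+\curl E=0,\qquad
E\times n=0 .$$
The $L^2$ energy estimates for this system and for the Euler equations show that the
map is Lipschitz in $C([0,T];L^2)$ with constant $TC'$. For small $T$ it has a fixed
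point, which is the desired solution. For the solenoidal law, $\dv E=0$ follows from
\eqref{Feq}.

The conditions \eqref{comp} hold at later times, because $B$ and $B_t=-c\curl E$ remain
in $\Dom L$. Thus the solution can be continued as long as its $H^3$ norm is bounded.
For $c\ge c_0$ it is global by Proposition \ref{propL}, and it satisfies \eqref{bounds}
by Proposition \ref{propU}.

\subsection{Uniqueness}
Let $(u_i,E_i,B_i)\in C([0,T];H^3)$, $i=1,2$, be two solutions, not necessarily
axisymmetric. Denote their difference by $(\delta u,\delta E,\delta B)$. The boundary
terms in the energy identity vanish by \eqref{BC}, so
$$\frac12\frac{d}{dt}\|(\delta u,\delta E,\delta B)\|^2
=-\langle\delta u\cdot\nabla u_1,\delta u\rangle
+\langle\delta j\times B_1+j_2\times\delta B,\delta u\rangle
-c\langle\delta j,\delta E\rangle .$$
Moreover,
$\|\delta j\|\le c\|\delta E\|+\|B_1\|_\infty\|\delta u\|+\|u_2\|_\infty\|\delta B\|$.
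By Gronwall's inequality, solutions with the same data coincide. This completes the
proof of Theorem \ref{thm1}.

\section{The MHD limit}

We now prove Theorem \ref{thm2}. By \eqref{Beq} and $j^c=\curl B^c-F^c$, the pair
$(u^c,B^c)$ solves \eqref{MHD} with the additional force
$$g^c=(-F^c\times B^c,\ \curl F^c).$$
By \eqref{unif}, $\|g^c\|_{L^1(\R_+;L^2)}\le C_0/c$.

Let $(u_i,B_i)\in L^\infty(0,T;H^3)$, $i=1,2$, solve \eqref{MHD} with forces $g_i$ and
the same data. We write $\curl B\times B=B\cdot\nabla B-\frac12\nabla|B|^2$ and
estimate the difference in $L^2$. The terms
$\langle B_2\cdot\nabla\delta B,\delta u\rangle$ and
$\langle B_2\cdot\nabla\delta u,\delta B\rangle$ cancel, and
$\langle-\Delta\delta B,\delta B\rangle=\|\curl\delta B\|^2\ge0$. Therefore
\begin{equation}\label{stab}
\sup_{t\le T}\|(\delta u,\delta B)(t)\|\le\|g_1-g_2\|_{L^1(0,T;L^2)}
\exp\Big(C\int_0^T\|(\nabla u_1,\nabla B_1)\|_\infty\,dt\Big).
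\end{equation}
With Proposition \ref{propL}, this gives
$$\sup_{t\le T}\|(u^c-u^{c'},B^c-B^{c'})(t)\|\le\frac{C_T}{c}
\qquad\text{for }c'\ge c\ge c_0 .$$
Thus $(u^c,B^c)$ converges in $C([0,T];L^2)$ at the stated rate. The uniform $H^3$
bound shows that the limit belongs to $L^\infty(0,T;H^3)$ and that the convergence
holds in $C([0,T];H^2)$. This is enough to pass to the limit in the equations and in
the boundary conditions. Uniqueness follows from \eqref{stab}. \qed

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{corr}]
For $p=2,3$, the operator
$\chi\mapsto\eps\langle u\cdot\nabla\chi,u\cdot\nabla\,\cdot\,\rangle$ has norm at most
$C\delta_0$ from $W^{1,p}$ to $(W^{1,p'})'$, and $L$ is an isomorphism between these
spaces. For $\delta_0$ small, a Neumann series gives the existence and uniqueness of
$\chi$, and also \eqref{chi1}.

Let $A=\mathrm{Id}-\eps\,u\otimes u$. Since $An=n$ on $\partial\D$, the problem
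\eqref{chi} reads
$$\dv(A\nabla\chi)=\Delta f\quad\text{in }\D,\qquad
(\partial_n+\gamma)\chi=(\partial_n+\gamma)f\quad\text{on }\partial\D .$$
The matrix $A$ is uniformly elliptic and belongs to
$C([0,T];W^{1,\infty})\cap C^1([0,T];L^\infty)$. Hence
$\chi\in C([0,T];H^2)\cap C^1([0,T];H^1)$. This regularity is used only to justify the
computations below. In particular, $D_t\chi\in C([0,T];H^1)$.

To prove \eqref{chi2}, fix a smooth vector field $\nu$ on $\overline\D$ with
$\nu\cdot n=\gamma$ on $\partial\D$. Then
$\fa(\psi,\phi)=\int_\D\big(\nabla\psi\cdot\nabla\phi+\dv(\nu\psi\phi)\big)\,dx$. With
$\zeta=\chi-f$, the problem \eqref{chi} becomes
\begin{equation}\label{XY}
\langle X,\nabla\phi\rangle+\langle Y,\phi\rangle=0,\qquad
X=\nabla\zeta+\nu\zeta-\eps(u\cdot\nabla\chi)u,\quad Y=\dv(\nu\zeta).
\end{equation}
Both $X$ and $Y$ belong to $C([0,T];H^1)\cap C^1([0,T];L^2)$. Let $\phi$ be smooth and
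independent of time. Differentiating \eqref{XY} in time gives
$\langle X_t,\nabla\phi\rangle+\langle Y_t,\phi\rangle=0$. Next we test \eqref{XY}
with $u\cdot\nabla\phi$ and integrate by parts. As $u$ is solenoidal and tangent,
$$\langle X\cdot\nabla u-u\cdot\nabla X,\nabla\phi\rangle
-\langle u\cdot\nabla Y,\phi\rangle=0 .$$
Subtracting, and arguing by density, we get
\begin{equation}\label{DXY}
\langle D_tX-X\cdot\nabla u,\nabla\phi\rangle+\langle D_tY,\phi\rangle=0
\qquad\text{for all }\phi\in H^1 .
\end{equation}
The commutation rule $D_t\partial_k=\partial_kD_t-\partial_ku\cdot\nabla$ gives
$$D_tX-X\cdot\nabla u=\nabla D_t\zeta+\nu D_t\zeta-\eps(u\cdot\nabla D_t\chi)u+R_1,
\qquad D_tY=\dv(\nu D_t\zeta)+R_2 .$$
Since $\eps|u|^2\le1$, the remainders satisfy
$$|R_1|+|R_2|\lesssim\big(|u|+|\nabla u|\big)\big(|\zeta|+|\nabla\zeta|+|\nabla\chi|\big)
+\eps|u|\,|D_tu|\,|\nabla\chi| .$$
By H\"older's inequality with exponents $6$ and $3$, and by \eqref{chi1},
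$$\|R_1\|+\|R_2\|\lesssim
\big(\|u\|_{W^{1,6}}+\eps\|u\|_\infty\|D_tu\|_6\big)\|f\|_{W^{1,3}} .$$
Now \eqref{DXY} states that
$$\fa(D_t\chi,\phi)-\eps\langle u\cdot\nabla D_t\chi,u\cdot\nabla\phi\rangle
=\fa(D_tf,\phi)-\langle R_1,\nabla\phi\rangle-\langle R_2,\phi\rangle .$$
Taking $\phi=D_t\chi$ yields \eqref{chi2}.
\end{proof}

\end{document}
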